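\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}

\title{Improving the Lower Bound for the Four-Dimensional Simultaneous Approximation Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_n$ be the best constant in Dirichlet's theorem on the simultaneous approximation of $n$ real numbers. Its value is known only for $n=1$. Cassels gave a method of bounding $C_n$ from below using number fields of degree $n+1$. In 1985, Krass used this method to show that $C_4\geq 16/(9\sqrt{1609})=0.0443\ldots$. In this paper, we prove that $C_4\geq 27/(8\sqrt{4511})=0.0502\ldots$. We also improve the lower bounds for $C_6$ and $C_7$. The exact values remain unknown.
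\end{abstract}

\tableofcontents

\section{Introduction}

Let $\alpha_1,\dots,\alpha_n$ be real numbers, and write $\|\cdot\|$ for the distance to the nearest integer. By Dirichlet's theorem, the inequality
\[ q\max_i\|q\alpha_i\|^n<c \]
has infinitely many solutions in positive integers $q$ when $c=1$. Let $C_n$ be the infimum of the numbers $c$ for which this holds for every choice of the $\alpha_i$. In 1891, Hurwitz proved that $C_1=1/\sqrt5$. Finding $C_n$ is an open problem for every $n\geq2$; see (\S2.23, \cite{Finch}) for a survey.

In small dimensions, the known lower bounds come from number fields. Let $K\subset\mathbb R$ be a field of degree $n+1$ and discriminant $\Delta_K$, with $s$ pairs of complex embeddings. Furtw\"angler \cite{Furtwangler} proved that $C_n\geq|\Delta_K|^{-1/2}$. Building on work of Davenport \cite{Davenport}, Cassels \cite{Cassels} showed that this can be multiplied by a factor $V_{n,s}$, which measures the largest parallelepiped contained in a certain star body. He deduced that $C_2\geq2/7$, and Adams \cite{Adams} later showed that cubic fields can give nothing better.

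In \cite{Cusick}, Cusick proved that $V_{3,1}=2$, and hence that $C_3\geq2/\sqrt{275}$. In \cite{Krass}, Krass proved that $V_{4,2}\geq16/9$. Further estimates for $n\geq5$ were given by Basalov in \cite{Basalov}. Each of these bounds on $C_n$, for $n\geq 3$, uses a field with as many complex embeddings as possible, since this makes the discriminant small.

Our main result (Theorem \ref{main}) is that, for $n=4$, a quintic field with three real embeddings gives a better bound. We also obtain improvements for $n=6$ and $n=7$. The table below compares our bounds with the best earlier ones known to us.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|l|l}
n&\text{Earlier lower bound for }C_n&\text{Corollary \ref{records}}\\ \hline
4&\dfrac{16}{9\sqrt{1609}}=0.04432\ldots\quad\text{\cite{Krass}}&\dfrac{27}{8\sqrt{4511}}=0.05025\ldots\\
6&\dfrac{9+5\sqrt5}{11\sqrt{184607}}=0.004269\ldots\quad\text{\cite{Basalov}}&\dfrac{4}{\sqrt{612233}}=0.005112\ldots\\
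7&\dfrac{32}{9\sqrt{4286875}}=0.001717\ldots\quad\text{\cite{Krass,Basalov}}&\dfrac{27}{4\sqrt{15243125}}=0.001728\ldots
\end{array}
\]

These results fall short of determining any $C_n$, and they remain far from the known upper bounds. The new ingredient is the estimate $V_{4,1}\geq27/8$, proved in \S4.3. The best earlier estimate known to us is $V_{4,1}\geq2$ (\S2.23, \cite{Finch}). Our bounds for $C_4$ and $C_7$ depend on the new estimate. The bound for $C_6$ needs only Cusick's parallelepiped and a different choice of field.

\subsection{Summary of proof}

We describe the case $n=4$. Let $K$ be a quintic field with three real embeddings. Each integral basis of $K$ gives a vector $\alpha\in\mathbb R^4$, and each rational approximation to $\alpha$ gives a non-zero algebraic integer of $K$. The norm of this integer is at least $1$ in absolute value, so the approximation cannot be too good.

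The constant obtained in this way depends on the shape of the parallelepiped in $\mathbb R^2\times\mathbb C$ spanned by four of the basis vectors. We control the shape by taking these vectors to be very long. The remaining basis vector is unconstrained, and this allows us to approximate any shape. This part of the argument is due to Davenport and Cassels, and we include a complete proof.

It remains to find a large parallelepiped on which $|x_1x_2|(y_1^2+y_2^2)$ is small. The obvious candidate is the product of a parallelogram in the $(x_1,x_2)$-plane with one in the $(y_1,y_2)$-plane. This gives $V_{4,1}\geq2$. We instead pair each real coordinate with one of the two coordinates of $\mathbb C$, and take
\[ |x_1|+|y_1|\leq1,\qquad |x_2|+|y_2|\leq1. \]
This gains a factor of $27/16$, which more than makes up for the larger discriminant.

\section{The approximation constants}

For $y\in\mathbb R^n$ we write $|y|_\infty=\max_i|y_i|$. By a real number field we mean a number field given as a subfield of $\mathbb R$.

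\begin{definition}
For $\alpha=(\alpha_1,\dots,\alpha_n)\in\mathbb R^n$, we define
\[ c(\alpha)=\liminf_{q\to\infty}\ q\max_{1\leq i\leq n}\|q\alpha_i\|^n, \]
where $q$ runs over the positive integers. The \textbf{simultaneous approximation constant} in dimension $n$ is $C_n=\sup_{\alpha\in\mathbb R^n}c(\alpha)$.
\end{definition}

\begin{problem}
Determine $C_n$ for $n\geq2$.
\end{problem}

All of the vectors that we construct are algebraic. To record this, we make the following definition.

\begin{definition}
Let $K$ be a real number field of degree $n+1$. The \textbf{approximation constant of} $K$ is
\[ C(K)=\sup\{c(\alpha):1,\alpha_1,\dots,\alpha_n\text{ is a }\mathbb Q\text{-basis of }K\}. \]
\end{definition}

It is clear that $C_n\geq C(K)$.

\section{Norm forms and parallelepipeds}

Let $n=r+2s\geq1$, where $r$ and $s$ are non-negative integers. On $\mathbb R^n$ we consider the function
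\[ f_{n,s}(x_1,\dots,x_r,y_1,\dots,y_{2s})=\prod_{i=1}^r|x_i|\ \prod_{j=1}^s\frac{y_{2j-1}^2+y_{2j}^2}{2}. \]
It is homogeneous of degree $n$.

\begin{definition}
For $A\in\GL_n(\mathbb R)$, we define
\[ M_s(A)=\max_{|u|_\infty\leq1}f_{n,s}(Au)\qquad\text{and}\qquad V_s(A)=\frac{|\det A|}{M_s(A)}. \]
The \textbf{parallelepiped constant} is $V_{n,s}=\sup_{A}V_s(A)$.
\end{definition}

Thus $2^nV_{n,s}$ is the supremum of the volumes of the parallelepipeds, centred at the origin, on which $f_{n,s}\leq1$. The function $V_s$ is continuous on $\GL_n(\mathbb R)$, and $V_s(tA)=V_s(A)$ for $t>0$. By homogeneity, we also have
\begin{equation}\label{homog}
f_{n,s}(Au)\leq M_s(A)\,|u|_\infty^n\qquad\text{for all }u\in\mathbb R^n.
\end{equation}

The next lemma was used by Krass to pass to higher dimensions.

\begin{lemma}[\cite{Krass}]\label{product}
We have $V_{n+n',s+s'}\geq V_{n,s}V_{n',s'}$.
\end{lemma}

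\begin{proof}
After permuting the coordinates, we have $f_{n+n',s+s'}(v,v')=f_{n,s}(v)f_{n',s'}(v')$. For the block diagonal matrix with blocks $A$ and $A'$, both the determinant and the maximum over the unit cube are the products of those for $A$ and $A'$.
\end{proof}

The link with approximation is given by the following theorem. It is not new, but we prove it in \S4.1 and \S4.2 so that our normalisations can be checked.

\begin{theorem}[\cite{Cassels}, see also \cite{Cusick}]\label{cassels}
Let $K$ be a real number field of degree $n+1$ with exactly $s$ pairs of complex embeddings. Then,
\[ C(K)\geq\frac{V_{n,s}}{\sqrt{|\Delta_K|}}. \]
\end{theorem}

\section{Bounding the constants}

We can now state our main result.

\begin{theorem}\label{main}
Let $K$ be a real number field with exactly $s$ pairs of complex embeddings.
\begin{enumerate}
\item If $[K:\mathbb Q]=5$ and $s=1$, then $C(K)\geq\frac{27}{8}|\Delta_K|^{-1/2}$.
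\item If $[K:\mathbb Q]=7$ and $s=2$, then $C(K)\geq4|\Delta_K|^{-1/2}$.
\item If $[K:\mathbb Q]=8$ and $s=2$, then $C(K)\geq\frac{27}{4}|\Delta_K|^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{records}
We have
\[ C_4\geq\frac{27}{8\sqrt{4511}},\qquad C_6\geq\frac{4}{\sqrt{612233}},\qquad C_7\geq\frac{27}{4\sqrt{15243125}}. \]
\end{corollary}

\begin{proof}
We use Theorem \ref{main} with the three fields given in the appendix.
\end{proof}

By Theorem \ref{cassels}, our main result follows from the next proposition.

\begin{proposition}\label{volumes}
We have $V_{4,1}\geq27/8$, $V_{6,2}\geq4$ and $V_{7,2}\geq27/4$.
\end{proposition}

\subsection{Reduction to a choice of basis}

In this subsection and the next, $K$ is as in Theorem \ref{cassels} and $\mathcal O$ is its ring of integers. Let $\sigma_0$ be the inclusion $K\subset\mathbb R$, and let $\sigma_1,\dots,\sigma_r$ be the other real embeddings. Let $\rho_1,\dots,\rho_s$ be complex embeddings, one from each conjugate pair. We define $\tau:K\to\mathbb R^n$ by
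\[ \tau(x)=\bigl(\sigma_1(x),\dots,\sigma_r(x),\sqrt2\operatorname{Re}\rho_1(x),\sqrt2\operatorname{Im}\rho_1(x),\dots,\sqrt2\operatorname{Re}\rho_s(x),\sqrt2\operatorname{Im}\rho_s(x)\bigr), \]
regarded as a column vector. We then have
\begin{equation}\label{norm}
|\N_{K/\mathbb Q}(x)|=|x|\,f_{n,s}(\tau(x)).
\end{equation}

\begin{proposition}\label{basisbound}
Let $\omega_0,\dots,\omega_n$ be a $\mathbb Z$-basis of $\mathcal O$, and let $B$ be the $n\times n$ matrix with columns $\tau(\omega_1),\dots,\tau(\omega_n)$. Then $B$ is invertible, and
\[ C(K)\geq\frac{V_s(B)}{\sqrt{|\Delta_K|}}. \]
\end{proposition}

\begin{proof}
Consider the real matrix
\[ \Omega=\begin{pmatrix}\omega_0&\omega_1&\cdots&\omega_n\\ \tau(\omega_0)&\tau(\omega_1)&\cdots&\tau(\omega_n)\end{pmatrix}. \]
The change of variables from $(z,\overline z)$ to $(\sqrt2\operatorname{Re}z,\sqrt2\operatorname{Im}z)$ is unitary. Hence, $|\det\Omega|=\sqrt{|\Delta_K|}$.

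Let $\omega_0^*,\dots,\omega_n^*\in K$ be the dual basis for the trace form. The matrices $(\sigma(\omega_j))_{\sigma,j}$ and $(\sigma(\omega_j^*))_{j,\sigma}$ are inverse to each other. Thus $\sum_j\omega_j^*\sigma(\omega_j)$ is $1$ when $\sigma=\sigma_0$, and is $0$ for every other embedding $\sigma$. Since the $\omega_j^*$ are real, this says that
\begin{equation}\label{dual}
\sum_{j=0}^n\omega_j^*\omega_j=1\qquad\text{and}\qquad\sum_{j=0}^n\omega_j^*\,\tau(\omega_j)=0.
\end{equation}
Cramer's rule gives $\omega_0^*=\det B/\det\Omega$. Therefore,
\begin{equation}\label{cramer}
|\det B|=|\omega_0^*|\sqrt{|\Delta_K|}\neq0.
\end{equation}

Put $\alpha_i=-\omega_i^*/\omega_0^*$ for $1\leq i\leq n$. Then $1,\alpha_1,\dots,\alpha_n$ is a $\mathbb Q$-basis of $K$. Given a positive integer $q$, we choose integers $p_i$ such that $\delta_i=q\alpha_i-p_i$ satisfies $|\delta_i|=\|q\alpha_i\|$, and we write $\delta=(\delta_1,\dots,\delta_n)$. Let
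\[ x=q\omega_0-\sum_{i=1}^np_i\omega_i. \]
This is a non-zero element of $\mathcal O$. Substituting $p_i=q\alpha_i-\delta_i$ and using (\ref{dual}), we find that
\[ x=\frac{q}{\omega_0^*}+\sum_{i=1}^n\delta_i\omega_i\qquad\text{and}\qquad\tau(x)=B\delta. \]
By (\ref{norm}) and (\ref{homog}), it follows that
\[ 1\leq|\N_{K/\mathbb Q}(x)|\leq\left(\frac{q}{|\omega_0^*|}+\sum_{i=1}^n|\omega_i|\right)M_s(B)\,|\delta|_\infty^n. \]
Letting $q\to\infty$ gives $c(\alpha)\geq|\omega_0^*|/M_s(B)$. By (\ref{cramer}), the right hand side is $V_s(B)/\sqrt{|\Delta_K|}$.
\end{proof}

\subsection{Choosing a basis}

We now show that, up to scaling, the matrix $B$ can be made as close as we like to any given matrix. We use the following form of a lemma of Davenport \cite{Davenport}.

\begin{lemma}\label{long}
Let $X$ be an $(n+1)\times n$ integer matrix. There is an integer matrix $Y$ of the same size such that, for every integer $l$, the columns of $lX+Y$ are the last $n$ columns of a matrix in $\GL_{n+1}(\mathbb Z)$.
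\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{n+1}$ be the standard basis of $\mathbb Z^{n+1}$. Using the Smith normal form, we write $X=UDW$, where $U\in\GL_{n+1}(\mathbb Z)$, $W\in\GL_n(\mathbb Z)$, and $D$ has columns $d_1e_1,\dots,d_ne_n$ for some integers $d_i$. Let $S$ be the matrix with columns $e_2,\dots,e_{n+1}$, and put $Y=USW$.

The square matrix $R_l$ with columns
\[ e_1,\quad ld_1e_1+e_2,\quad\dots,\quad ld_ne_n+e_{n+1} \]
is upper triangular with ones on the diagonal. Hence,
\[ UR_l\begin{pmatrix}1&0\\0&W\end{pmatrix}\in\GL_{n+1}(\mathbb Z). \]
The last $n$ columns of this matrix form $U(lD+S)W=lX+Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cassels}]
Let $A\in\GL_n(\mathbb R)$ and $\varepsilon>0$. Fix a $\mathbb Z$-basis of $\mathcal O$, and let $T$ be the $n\times(n+1)$ matrix whose columns are the images of this basis under $\tau$. By Proposition \ref{basisbound}, $T$ has rank $n$. Thus $A=TX_0$ for some real matrix $X_0$.

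We approximate $X_0$ by a rational matrix and clear denominators. Since $V_s$ is continuous and invariant under scaling, we obtain an integer matrix $X$ such that $TX$ is invertible and $V_s(TX)>V_s(A)-\varepsilon$.

Let $Y$ be as in Lemma \ref{long}. For every $l\geq1$, there is then a $\mathbb Z$-basis of $\mathcal O$ for which the matrix $B$ of Proposition \ref{basisbound} is $B_l=T(lX+Y)$. As $l\to\infty$ we have $l^{-1}B_l\to TX$, and so $V_s(B_l)\to V_s(TX)$. Proposition \ref{basisbound} now gives
\[ C(K)\geq\frac{V_s(A)-\varepsilon}{\sqrt{|\Delta_K|}}. \]
Since $A$ and $\varepsilon$ were arbitrary, the theorem follows.
\end{proof}

\subsection{Explicit calculations}

It remains to prove Proposition \ref{volumes}. We first prove the inequality needed for our four-dimensional parallelepiped.

\begin{lemma}\label{inequality}
For all $a,b\in[0,1]$, we have
\[ (1-a)(1-b)(a^2+b^2)\leq\frac4{27}, \]
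with equality at $(a,b)=(0,2/3)$.
\end{lemma}

\begin{proof}
Write $t=a+b$ and $p=ab$, so that $0\leq t\leq2$ and $0\leq p\leq t^2/4$. The left hand side equals
\[ G(t,p)=(1-t+p)(t^2-2p),\qquad\text{and}\qquad\frac{\partial G}{\partial p}=t^2+2t-2-4p. \]
We divide the proof into three cases.

Suppose that $t\leq\sqrt3-1$. Then $t^2+2t-2\leq0$, so $G$ is non-increasing in $p$ for $p\geq0$. Hence,
\[ G(t,p)\leq G(t,0)=(1-t)t^2=\frac4{27}-\left(t-\frac23\right)^2\left(t+\frac13\right)\leq\frac4{27}. \]

Suppose that $\sqrt3-1\leq t\leq1$. Then $0\leq1-t\leq2-\sqrt3<2/7$. We apply the inequality $4vw\leq(v+w)^2$ with $v=2(1-t+p)$ and $w=t^2-2p$. This gives
\[ 8G(t,p)\leq\bigl(1+(1-t)^2\bigr)^2<\left(\frac{53}{49}\right)^2<\frac{32}{27}, \]
where the last step holds because $27\cdot53^2=75843$ and $32\cdot49^2=76832$.

Finally, suppose that $t\geq1$. For $p\leq t^2/4$ we have $\partial G/\partial p\geq2t-2\geq0$. Hence,
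\[ G(t,p)\leq G(t,t^2/4)=\frac{\bigl(t(2-t)\bigr)^2}{8}\leq\frac18<\frac4{27}. \]
The claim about equality follows by substitution.
\end{proof}

\begin{proposition}\label{v41}
We have $V_{4,1}\geq27/8$.
\end{proposition}

\begin{proof}
Let
\[ A=\frac12\begin{pmatrix}1&1&0&0\\0&0&1&1\\1&-1&0&0\\0&0&1&-1\end{pmatrix}, \]
so that $|\det A|=1/4$. Let $|u|_\infty\leq1$, and write $Au=(x_1,x_2,y_1,y_2)$. We have
\[ |x_1|+|y_1|=\max(|u_1|,|u_2|)\leq1\qquad\text{and}\qquad|x_2|+|y_2|=\max(|u_3|,|u_4|)\leq1. \]
By Lemma \ref{inequality},
\[ f_{4,1}(Au)=\frac12|x_1x_2|(y_1^2+y_2^2)\leq\frac12(1-|y_1|)(1-|y_2|)(y_1^2+y_2^2)\leq\frac2{27}. \]
Thus $V_1(A)\geq\frac14\cdot\frac{27}{2}=\frac{27}{8}$.
\end{proof}

For the higher dimensions we also need the easy half of Cusick's theorem that $V_{3,1}=2$.

\begin{lemma}[\cite{Cusick}]\label{v31}
We have $V_{3,1}\geq2$.
\end{lemma}

\begin{proof}
Define $A$ by $Au=(x_1,y_1,y_2)=\frac12(u_1+u_2,\,u_1-u_2,\,u_3)$, so that $|\det A|=1/4$. Let $|u|_\infty\leq1$ and put $a=|y_1|$. Then $|x_1|\leq1-a$ and $|y_2|\leq1/2$. Hence,
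\[ 2f_{3,1}(Au)\leq(1-a)\left(a^2+\frac14\right)=\frac14-a\left(a-\frac12\right)^2\leq\frac14. \]
Thus $M_1(A)\leq1/8$ and $V_1(A)\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{volumes}]
The first estimate is Proposition \ref{v41}. By Lemma \ref{product} and Lemma \ref{v31}, we then have
\[ V_{6,2}\geq V_{3,1}^2\geq4\qquad\text{and}\qquad V_{7,2}\geq V_{4,1}V_{3,1}\geq\frac{27}{4}. \qedhere \]
\end{proof}

Together with Theorem \ref{cassels}, this proves Theorem \ref{main}.

\begin{remark}
We do not claim that $27/8$ is the exact value of $V_{4,1}$. Any improvement of Proposition \ref{v41} would improve our bounds for $C_4$ and $C_7$ by the same factor.
\end{remark}

\appendix
\section{Appendix: The number fields}

Here we give the fields used in Corollary \ref{records}. We need only their existence, and not the minimality of their discriminants.

The quintic field appears in the work of Hunter \cite{Hunter}, and its properties can be checked by hand. Let
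\[ P(x)=x^5-x^3-2x^2+1. \]
Modulo $2$ this is $x^5+x^3+1$, which has no root and is not divisible by $x^2+x+1$. Thus $P$ is irreducible. We have $P'(x)=xg(x)$, where $g(x)=5x^3-3x-4$. Putting $h(x)=-30x^2-6x+17$, we have the identities
\[ 25P=(5x^2-2)g+h\qquad\text{and}\qquad30g=(1-5x)h+(x-137). \]
The second identity gives
\[ \Res(g,h)=\Res(h,g)=h(137)=-563875=-5^3\cdot4511. \]
The first then gives $\Res(g,P)=5^{-3}\Res(g,h)=-4511$, and so $\Res(P,g)=4511$. The product of the roots of $P$ is $-1$. Hence the discriminant of $P$ is
\[ \Res(P,P')=\Res(P,x)\Res(P,g)=-4511=-13\cdot347. \]
This is squarefree, so the field $K$ generated by a real root of $P$ has $\Delta_K=-4511$. The sign of $\Delta_K$ is $(-1)^s$ and $s\leq2$, so $s=1$.

The other two fields are taken from the literature. There is a field of degree $7$ with three real embeddings and discriminant $612233$, by \cite{Diaz}. There is a field of degree $8$ with four real embeddings and discriminant $15243125=5^4\cdot29^3$, by \cite{CDO}. Each has $s=2$.

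\end{document}
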